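\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZP}{\mathbb{Z}_+}
\newcommand{\RP}{\mathbb{R}_+}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\oS}{\overline{\mathbb{S}}}
\newcommand{\oZ}{\overline{\mathbb{Z}}_+}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
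\newcommand{\re}{\mathrm{e}}
\newcommand{\hv}{\hat v}

\title{Classification of non-expansive random walks on orthants,
and stable clouds of attractive particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study partially homogeneous random walks on the orthant $\ZP^N$, whose
stability is undecidable in general. We show that the classification problem
has a simple solution, in every dimension, for walks that do not amplify
perturbations of their initial state. If the mean position is a Lipschitz
function of the initial state, uniformly in time, then the walk follows a
deterministic flow up to errors of diffusive order, and its velocity is
computable. If the walk has non-negative Ollivier curvature for some norm,
then it is ergodic if and only if each coordinate has negative asymptotic
drift when that coordinate alone is saturated. This includes all critical
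cases: return times either have an exponential moment or have tails of order
at least $n^{-1/2}$. We also describe the limit laws of non-ergodic walks,
extending the theorem of Goodman and Massey on Jackson networks. As an
application, we show that the stable cloud decomposition found by Malyshev,
Menshikov, Popov and Wade for the exclusion process holds for all finite
irreducible attractive particle systems with local interaction. Neither
product form nor reversibility is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Reflecting random walks on an orthant describe the queue lengths in a
Markovian network, and the gaps in a finite system of particles on~$\Z$.
In this paper we consider walks that are homogeneous along each face of the
orthant. To record quantities such as the location of a particle system, we
also allow some unconstrained coordinates. Fix $N,M\in\ZP:=\{0,1,2,\ldots\}$
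and $K\in\N:=\{1,2,\ldots\}$, and set
\[
 \bS:=\ZP^N\times\Z^M,\qquad \oS:=\RP^N\times\R^M,\qquad [N]:=\{1,\ldots,N\}.
\]
We write $x=(x',x'')$ for the constrained and free parts of $x\in\R^{N+M}$,
and $|x|$ for its maximum norm. By a \emph{walk} we mean a Markov chain
$X=(X(n))_{n\in\ZP}$ on $\bS$ with
\begin{equation}
\label{eq:walk}
 \IP[X(n+1)=x+z\mid X(n)=x]=p(x'\wedge K,z).
\end{equation}
Here the minimum is taken coordinatewise and, for each
$y\in\{0,\ldots,K\}^N$, $p(y,\cdot)$ is a probability distribution on the
$z\in\Z^{N+M}$ with $|z|\le K$ and $y+z'\ge0$. The constrained part
$\eta(n):=X(n)'$ is a Markov chain on $\ZP^N$. Continuous-time models are
included by uniformization. The \emph{classification problem} asks whether
$\eta$ is ergodic (positive recurrent) and, if it is not, which coordinates
remain stable and how fast the others grow.

Malyshev and Menshikov~\cite{mm} approached this problem through a vector
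field obtained by averaging the drift on each face. The resulting criterion
is simple for $N\le2$, and increasingly involved for $N=3$ and
$N=4$~\cite{fmm,im}. In higher dimensions one meets complicated dynamical
systems~\cite{malyshev}, and Gamarnik~\cite{gamarnik} proved that the general
problem is undecidable. In contrast, Malyshev, Menshikov, Popov and
Wade~\cite{mmpw} solved it, for every $N$, for the gaps between $N+1$
exclusion particles with individual jump rates. They showed that the system
splits into \emph{stable clouds}, which can be found by repeatedly merging a
faster group with a slower group on its right. Their proof rests on the fact
that the gaps form a Jackson network, to which the theorem of Goodman and
Massey~\cite{gm} applies. This structure is lost under most changes to the
interaction, and one would like to know what really separates such models
from the intractable general case.

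The main contribution of this paper is an answer to that question: it is
enough that the walk does not amplify perturbations of its initial state.
The results, which are stated in Section~\ref{sec:results}, are as follows.

Theorem~\ref{thm:fluid} assumes only that a unit change in the initial state
has a bounded effect on the \emph{mean} position at all later times. It shows
that the walk then stays within distance of order $\sqrt n$ of a
deterministic flow, uniformly in the initial state. Theorem~\ref{thm:main},
our main result, concerns walks with non-negative curvature in the sense of
Ollivier~\cite{ollivier}, for an arbitrary norm. It gives a necessary and
sufficient condition for ergodicity in terms of the signs of $N$ numbers, with
no exceptional parameters. Theorem~\ref{thm:partial} describes partial
stability, and Theorem~\ref{thm:compute} shows that the relevant numbers are
computable. Theorem~\ref{thm:clouds} then gives the cloud decomposition, and
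the merging algorithm, for general attractive particle systems.

We next indicate the closest earlier work. For particle systems, Menshikov,
Popov and Wade~\cite{elastic} obtained an explicit cloud decomposition for a
second model, with elastic collisions. Popov~\cite{popov} decided between null
recurrence and transience for critical Jackson networks, using their product
invariant measure, and thereby settled the recurrence conjecture
of~\cite{mmpw}.

In queueing theory, stability criteria based on saturated systems are known
under monotonicity hypotheses: see Szpankowski~\cite{szp}, Baccelli and
Foss~\cite{bf}, and Borst, Jonckheere and Leskel\"a~\cite{bjl}. Adan, Foss,
Shneer and Weiss~\cite{afsw} identify the limit law of the stable coordinates
of a chain when the others are known to diverge, either almost surely or, for
a monotone chain, in probability. Our general theorems need no monotonicity.

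The value of Lipschitz dependence is familiar in the continuum, where
Budhiraja and Dupuis~\cite{bd} (see also~\cite{abd}) gave simple stability
conditions for processes constrained by a Lipschitz Skorokhod map.
Sharifnassab, Tsitsiklis and Golestani~\cite{stg} bounded the effect of
cumulative perturbations on piecewise constant subgradient flows; this is a
counterpart of Theorem~\ref{thm:fluid}. Kohlberg's theorem~\cite{kohlberg} on
non-expansive piecewise linear maps is a deterministic precursor of our law of
large numbers. In these works the limiting dynamics is given in advance. For
the walk~\eqref{eq:walk} there is in general no Skorokhod map, and the flow
has to be constructed from unknown stationary distributions. Finally,
stability of a fluid model is known to imply ergodicity~\cite{dai}, but the
converse can fail~\cite{bramson}. Theorem~\ref{thm:main} shows that the
converse holds for walks with non-negative curvature.

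\section{Main results}
\label{sec:results}

We call a set $U\subseteq[N]$ a \emph{face}, and write
$U(x):=\{i\in[N]:x_i>0\}$ for the face of $x\in\oS$. The \emph{saturated
walk} $X^U$ is obtained, for each $i\in U$, by replacing $x_i\wedge K$ by $K$
in~\eqref{eq:walk} and dropping the constraint $x_i\ge0$. In queueing terms,
the queues in $U$ are given an infinite backlog. Thus $X^U$ is again a walk,
with constrained coordinates $[N]\setminus U$, and $X^\emptyset=X$. Its
constrained part $\eta^U$ is the \emph{induced chain} of~\cite{mm}. A
superscript $U$ will always mark an object associated with $X^U$.

We use the following hypotheses, where $\IE_x$ refers to $X(0)=x$.

\begin{description}
\item[(B)] \emph{Bounded response.} There is $C\in[1,\infty)$ such that
$|\IE_xX(n)-\IE_yX(n)|\le C|x-y|$ for all $x,y\in\bS$ and $n\in\ZP$.
\item[(C)] \emph{Non-negative curvature.} There is a norm $\|\cdot\|$ on
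$\R^{N+M}$ such that, for all $x,y\in\bS$, copies $X,\widetilde X$ of the
walk started from $x,y$ can be coupled so that
$\IE\|X(1)-\widetilde X(1)\|\le\|x-y\|$.
\item[(I)] \emph{Irreducibility.} Every induced chain is irreducible, and
$p(y,0)>0$ for all~$y$.
\end{description}

Under (C) the transition operator does not increase Lipschitz constants with
respect to $\|\cdot\|$. Applying this to the coordinate functions shows that
(C) implies~(B). Throughout, $c$ denotes a finite positive constant which
depends only on the walk and may change from line to line.

\begin{theorem}
\label{thm:fluid}
Suppose that \textup{(B)} holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every face $U$ there is a deterministic $v^U\in\R^{N+M}$ such that
$X^U(n)/n\to v^U$, a.s., from every initial state. Write $v:=v^\emptyset$.
\item There is a continuous semiflow $(\Phi_t)_{t\in\RP}$ on $\oS$ such that,
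for all $x\in\bS$, $n\in\N$ and $r\in\RP$,
\begin{equation}
\label{eq:pathwise}
 \IP_x\Bigl[\max_{0\le k\le n}|X(k)-\Phi_k(x)|>r\sqrt n\Bigr]
 \le c\,\re^{-r^2/c}.
\end{equation}
\item The right derivative of $t\mapsto\Phi_t(x)$ is $v^{U(\Phi_t(x))}$, and
it equals $v$ for all $t\ge c|x'|$.
\end{enumerate}
\end{theorem}

For $k\in[N]$, define
\[
 \gamma_k:=v^{\{k\}}_k ,
\]
the asymptotic drift of coordinate $k$ when it alone is saturated. Call a face
$U$ \emph{ergodic} if $\eta^U$ is ergodic; the face $[N]$ is trivially so. We
regard the stationary distribution $\pi^U$ of an ergodic face as a measure on
the compact space $\oZ^N$, where $\oZ:=\ZP\cup\{\infty\}$, by setting the
coordinates in $U$ equal to $\infty$. For such a face, the ergodic theorem
gives
\begin{equation}
\label{eq:second}
 v^U=\sum_y\pi^U(y)\sum_z z\,p(y\wedge K,z),
\end{equation}
which is the \emph{second vector field} of~\cite{mm,fmm}. We say that $U$ is
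\emph{outgoing} if it is ergodic and $v^U_i\ge0$ for all $i\in U$. Let
$\tau:=\inf\{n\ge1:\eta(n)=0\}$.

\begin{theorem}
\label{thm:main}
Let $N\in\N$ and suppose that \textup{(C)} and \textup{(I)} hold. The
following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The chain $\eta$ is ergodic.
\item For every $k\in[N]$, $\gamma_k<0$.
\item No non-empty face is outgoing.
\item For some $\eps>0$, $\IE_0\,\re^{\eps\tau}<\infty$.
\end{enumerate}
If they fail, then $\IP_0[\tau>n]\ge c^{-1}n^{-1/2}$ for all $n\in\N$.
\end{theorem}

\begin{remarks}
\label{rems:main}
(a) Applied to $X^U$, the theorem says that $U$ is ergodic if and only if no
ergodic face $V\supsetneq U$ has $v^V_i\ge0$ for all $i\in V\setminus U$. Thus
the signs of the vectors~\eqref{eq:second} determine all the ergodic faces,
recursively from~$[N]$.

(b) For $N=2$ and non-zero interior drift, condition (c) is the classical
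criterion~\cite[Thm.~3.3.1]{fmm}. For general walks it is false when $N=3$,
since the second vector field may circulate among the faces and spiral
outwards~\cite[Ch.~4]{fmm}. Under (C), the two-dimensional criterion is
correct in every dimension.

(c) The critical case $\max_k\gamma_k=0$ is included. Here the walk is not
ergodic, and $|\eta(n)|$ is at most of order $\sqrt n$, by
Theorem~\ref{thm:fluid} and Theorem~\ref{thm:partial}(i) below. In contrast,
general walks on the quadrant with zero interior drift can be ergodic with
polynomial return-time tails~\cite{aim}.
\end{remarks}

The next result describes partial stability. Write $u^\pm:=\max(\pm u,0)$.

\begin{theorem}
\label{thm:partial}
Suppose that \textup{(B)} and \textup{(I)} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is at least one outgoing face, and $v^U=v$ for every outgoing
face~$U$. Moreover, $v_k=\gamma_k^+$ for all $k\in[N]$.
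\item If $\gamma_k<0$, then $\sup_n\IP_x[\eta_k(n)>r]\le c\,\re^{-r/c}$ for
all $r\ge2C|x'|$.
\item Conditions \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main} are
equivalent, and imply \textup{(a)}.
\item From every initial state, every limit point of the law of $\eta(n)$ on
$\oZ^N$ is a mixture of the measures $\pi^U$ over outgoing faces~$U$.
\end{enumerate}
\end{theorem}

Non-trivial mixtures do occur (Example~\ref{ex:mixture}). They are excluded in
the following two situations. Set $U^\star:=\{k\in[N]:\gamma_k\ge0\}$.

\begin{corollary}
\label{cor:unique}
Suppose that \textup{(C)} and \textup{(I)} hold, and that either $\eta$ is
stochastically monotone for the coordinatewise order, or no $\gamma_k$ is
zero. Then $U^\star$ is the only outgoing face, and the law of $\eta(n)$
converges to $\pi^{U^\star}$. If no $\gamma_k$ is zero, then also
$n^{-1/2}(X(n)-nv)$ converges in law to a centred Gaussian vector.
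\end{corollary}

The velocities seldom have a closed form, but they can always be computed.

\begin{theorem}
\label{thm:compute}
There is an algorithm which, given a walk with rational transition
probabilities and an integer $C$ for which \textup{(B)} holds, computes every
$v^U$ to any prescribed accuracy. Consequently, under \textup{(B)} and
\textup{(I)}, there is an algorithm which halts whenever
$\max_k\gamma_k\ne0$ and decides whether $\eta$ is ergodic or transient. For
fixed $N,M,K,C$, the $v^U$ are continuous functions of $p$ on the set of walks
satisfying~\textup{(B)}.
\end{theorem}

We turn to systems of $N+1$ particles at sites $y_1<\cdots<y_{N+1}$ of $\Z$,
with gaps $y_{k+1}-y_k-1$, $k\in[N]$. Fix a range $L\in\N$. A \emph{cluster}
is a maximal run of consecutive particles whose internal gaps are all less
than $L$. Each particle has its own finite list of \emph{moves}. A move is a
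map $T$ from configurations to configurations, and is applied at the times of
its own independent Poisson process. We assume the following.

\begin{description}
\item[(P1)] A move of particle $i$ displaces only particles in the cluster of
$i$, by amounts that depend only on the labels and the internal gaps of that
cluster.
\item[(P2)] Every move is order preserving: if $y\le\tilde y$ coordinatewise,
then $Ty\le T\tilde y$.
\item[(P3)] For every interval $I\subseteq[N+1]$, the gap process of the
\emph{isolated system} $I$, in which all other particles are deleted, is
irreducible.
\end{description}

Write $Y_i(t)$ for the position of particle $i$ at time $t\in\RP$. Call an
interval $I$ \emph{stable} if the gap process of the isolated system $I$ is
ergodic; singletons are stable. In that case the particles of the isolated
system have a common asymptotic speed, denoted by $\hv(I)$.

\begin{theorem}
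\label{thm:clouds}
Suppose that \textup{(P1)--(P3)} hold. There is a unique partition
$\Theta=(\theta_1,\ldots,\theta_q)$ of $[N+1]$ into stable intervals, listed
from left to right, with $\hv(\theta_1)\le\cdots\le\hv(\theta_q)$. From every
initial configuration, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The gaps inside the parts of $\Theta$ have exponential tails, uniformly
in time, and their joint law converges to the product of the stationary
distributions of the isolated systems $\theta_1,\ldots,\theta_q$. The gaps
between the parts tend to infinity in probability.
\item If $i\in\theta_j$, then $Y_i(t)/t\to\hv(\theta_j)$, a.s., and
$\IE\sup_{s\le t}|Y_i(s)-s\,\hv(\theta_j)|=O(\sqrt t)$ as $t\to\infty$.
\item Start from the partition into singletons and, for as long as possible,
merge some pair of adjacent parts $I_1$ (on the left) and $I_2$ (on the right)
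with $\hv(I_1)>\hv(I_2)$. Every part so formed is stable, and the procedure
ends at~$\Theta$.
\end{enumerate}
\end{theorem}

We finish with some examples.

\begin{example}[Mixed interactions]
\label{ex:particles}
For $L$ large enough, each of the following moves of particle $i$, and its
mirror image, satisfies (P1) and (P2). Here $y_{N+2}:=\infty$ and
$\ell\in\N$.
\begin{itemize}
\item Exclusion with long jumps: $y_i\mapsto\min(y_i+\ell,y_{i+1}-1)$.
\item A unit step taken only if the gap ahead is at least $\ell$:
$y_i\mapsto\max(y_i,\min(y_i+1,y_{i+1}-\ell))$.
\item Pushing: $y_j\mapsto\max(y_j,y_i+1+j-i)$ for all $j\ge i$.
\item Elastic collision: add $1$ to the $i$th term of $(y_j-j)_j$, and
rearrange the terms in increasing order.
\end{itemize}
Each particle may use any combination of these, at its own rates. Condition
(P3) holds if every particle has a move which takes it one step to the right
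whenever that site is vacant, since one can then place the particles in turn,
starting with the rightmost. Unit exclusion jumps alone give the model
of~\cite{mmpw}, and elastic collisions alone give the model
of~\cite[\S 6.2]{mmpw}, later studied in~\cite{elastic}. In those two cases
$\hv$ is explicit.
\end{example}

\begin{example}[Networks with blocking, splitting and assembly]
\label{ex:networks}
Consider a continuous-time chain on $\ZP^N$ with transitions
$x\mapsto x+\sigma e_i$ and $x\mapsto x+\sigma e_i+\tilde\sigma e_j$, where
$i\ne j$, $\sigma,\tilde\sigma\in\{\pm1\}$, and the $e_i$ are the unit
vectors. Suppose that each rate depends only on the coordinates being changed,
truncated at $K$, and is non-increasing in $\sigma x_i$ and in
$\tilde\sigma x_j$. Decompose each rate into its superlevel sets, and use
common clocks. If just one of two neighbouring states makes a transition, then
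the discrepancy between them is removed and at most one new one is created.
Thus (C) holds for the $\ell^1$ norm. If always $\tilde\sigma=-\sigma$, the
chain is also monotone. So, under (I), Corollary~\ref{cor:unique} extends the
Goodman--Massey theorem to networks in which the rate of transfer from $i$ to
$j$ is any such function, increasing in $x_i$ and decreasing in~$x_j$.
\end{example}

\begin{example}[Two outgoing faces]
\label{ex:mixture}
In Example~\ref{ex:networks} take two queues, each with arrival rate $\lambda$,
and remove one customer from each at rate $\mu>\lambda$ when both are
non-empty. Saturating one queue makes the other an M/M/1 queue, so
$\gamma_1=\gamma_2=0$. The outgoing faces are $\{1\}$ and $\{2\}$. By
symmetry, the law of the chain started at $0$ converges to
$\frac12\pi^{\{1\}}+\frac12\pi^{\{2\}}$. Neither queue is tight, and neither
tends to infinity in probability.
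\end{example}

In Section~\ref{sec:fluid} we construct the flow $\Phi$ and show that its
paths become straight in finite time. Section~\ref{sec:fluct} bounds the
fluctuations and proves Theorem~\ref{thm:fluid}. Theorems~\ref{thm:main},
\ref{thm:partial} and~\ref{thm:compute}, and Corollary~\ref{cor:unique}, are
proved in Section~\ref{sec:stability}, and Theorem~\ref{thm:clouds} in
Section~\ref{sec:clouds}. Section~\ref{sec:discussion} mentions some open
problems.

\section{Mean trajectories and the fluid limit}
\label{sec:fluid}

From now on we assume (B). Let $\one_U$ be the indicator vector of $U$, and
let $O:=\{x\in\oS:x'=0\}$. Started from the same state, $X$ and $X^U$ can be
coupled to agree up to and including the first time that a coordinate in $U$
is less than $K$. Hence the first $n$ steps of $X^U$ from $x$ are a translate
of those of $X$ from $x+R\one_U$, for large $R$. It follows that $X^U$
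inherits (B), with the same $C$. It inherits (C) in the same way, and (I) by
definition. So every result about walks also applies to saturated walks.

Put $m_n(x):=\IE_xX(n)$, and extend this to $t\in\RP$ and $x\in\oS$ by
$m_t(x):=m_{\lfloor t\rfloor}(\lfloor x\rfloor)$. Note that $m_t(x)'$ does not
depend on $x''$. By (B) and~\eqref{eq:walk},
\begin{align}
\label{eq:lip}
 |m_t(x)-m_s(y)|&\le C|x-y|+K|t-s|+c,\\
\label{eq:shift}
 |m_t(x+o)-m_t(x)-o|&\le1,\text{ for } o\in O.
\end{align}
The martingale $m_{n-k}(X(k))$, $0\le k\le n$, has increments bounded by
$2KC$. The Azuma--Hoeffding inequality therefore gives
\begin{equation}
\label{eq:azuma}
 \IP_x\bigl[|X(n)-m_n(x)|>r\sqrt n\bigr]\le c\,\re^{-r^2/c}.
\end{equation}
Since $m_{n+k}(x)=\IE_x m_k(X(n))$, it follows from~\eqref{eq:lip}
and~\eqref{eq:azuma} that
\begin{equation}
\label{eq:semigroup}
 |m_{s+t}(x)-m_t(m_s(x))|\le c(1+\sqrt s).
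\end{equation}
Also, for $y\in\bS$ we have $m_k((0,y''))=m_k(0)+(0,y'')$, and so
$|m_k(y)-m_k(0)-y|\le(C+1)|y'|$. Take $y=X(n)$, with $X(0)=0$, take
expectations, and sum over $k=0,n,\ldots,(j-1)n$. This yields
\begin{equation}
\label{eq:additive}
 |m_{jn}(0)-j\,m_n(0)|\le j(C+1)\,\IE_0|\eta(n)|,\text{ for } j,n\in\N.
\end{equation}

\begin{proposition}
\label{prop:flow}
The limit $\Phi_t(x):=\lim_{a\to\infty}a^{-1}m_{at}(ax)$ exists, locally
uniformly on $\RP\times\oS$. It satisfies $\Phi_0(x)=x$ and, for $o\in O$,
\begin{equation}
\label{eq:flow}
\begin{gathered}
 \Phi_{s+t}=\Phi_t\circ\Phi_s,\qquad \Phi_t(x+o)=\Phi_t(x)+o,\\
 |\Phi_t(x)-\Phi_s(y)|\le C|x-y|+K|t-s|.
\end{gathered}
\end{equation}
Moreover, $\Phi_{bt}(bx)=b\,\Phi_t(x)$ for all $b>0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:lip} and the Arzel\`a--Ascoli argument, every sequence
$a\to\infty$ has a subsequence along which $a^{-1}m_{at}(ax)$ converges
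locally uniformly. Call any such limit $\Psi$ a \emph{limit flow}.
By~\eqref{eq:lip}, \eqref{eq:shift} and~\eqref{eq:semigroup}, it
satisfies~\eqref{eq:flow}, and $\Psi_0(x)=x$. The rescaling
$(t,x)\mapsto b\,\Psi_{t/b}(x/b)$ is also a limit flow. So it suffices to show
that there is only one limit flow, which we do by induction on $N$. If $N=0$,
then $m_n(x)=x+n\,m_1(0)$ and the claim is clear.

Let $N\ge1$. If $i\in[N]$ and $x_i\ge K(t+2)$, then $m_t(x)=m_t^{\{i\}}(x)$.
By the inductive hypothesis, every limit flow therefore has
$\Psi_t(x)=\Phi^{\{i\}}_t(x)$ when $x_i>Kt$. Thus all limit flows agree for a
short time from any point outside $O$. By continuity and the semigroup
property, their paths from any point agree up to the first visit to $O$. In
view of~\eqref{eq:flow}, it remains to show that their paths from $0$ agree.

Suppose first that $\Psi_t(0)\notin O$ for some limit flow $\Psi$ and some
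$t$. Restarting the path at its last visit to $O$ before time $t$, we see
from~\eqref{eq:flow} that $\Psi_s(0)\notin O$ for all $s$ in some interval
$(0,\delta]$. Replacing $\Psi$ by a rescaling, we can make $\delta$
arbitrarily large. For any other limit flow $\widetilde\Psi$, and
$0<\eps<s\le\delta$, we have
$\Psi_s(0)=\widetilde\Psi_{s-\eps}(\Psi_\eps(0))$, which tends to
$\widetilde\Psi_s(0)$ as $\eps\to0$. Hence all paths from $0$ agree.

Otherwise $m_n(0)'=o(n)$. Since $\eta(n)\ge0$, this gives
$\IE_0|\eta(n)|=o(n)$. By~\eqref{eq:additive}, every limit point of $m_t(0)/t$
is within $(C+1)\IE_0|\eta(n)|/n$ of $m_n(0)/n$, for each $n$. So $m_t(0)/t$
converges, and again all paths from $0$ agree.
\end{proof}

Define $v:=\Phi_1(0)$ and $v^U:=\Phi^U_1(0)$; these will be the vectors in
Theorem~\ref{thm:fluid}. Then $\Phi_t(0)=tv$ and $v'\ge0$,
and~\eqref{eq:additive} gives
\begin{equation}
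\label{eq:rate}
 |m_n(0)-nv|\le(C+1)\,\IE_0|\eta(n)|.
\end{equation}
As in the preceding proof, $\Phi_t(x)=\Phi_t^U(x)$ for as long as the
coordinates in $U$ of either path remain positive. If $U=U(x)$, then the
constrained coordinates of $X^U$ vanish at $x$, and so
\begin{equation}
\label{eq:local}
 \Phi_t(x)=x+t\,v^{U(x)},\text{ until a coordinate in $U(x)$ reaches } 0.
\end{equation}

The set of points that move in a straight line will be central. Define
\[
 W:=\{x\in\oS:\Phi_t(x)=x+tv\text{ for all } t\in\RP\},\qquad
 \cW:=\{U\subseteq[N]:v^U=v\}.
\]
The set $W$ is closed, invariant under $\Phi$, and contains $O$. Let
$D(x):=\min_{w\in W}|x-w|$, so that $D(x)\le|x'|$.

\begin{lemma}
\label{lem:faces}
A face $U$ belongs to $\cW$ if and only if $v^U_i\ge0$ for all $i\in U$. A
point $x$ belongs to $W$ if and only if $U(x)\in\cW$. The family $\cW$ is
closed under taking subsets, and contains $U(v)$.
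\end{lemma}

\begin{proof}
If $v^U=v$, then $v^U_i\ge0$ for $i\in U$. Conversely, if $v_i^U\ge0$ for all
$i\in U$, then $\Phi_t(\one_U)=\one_U+tv^U$ for all $t$, by~\eqref{eq:local}.
This path stays within distance $C$ of $\Phi_t(0)=tv$, so $v^U=v$. The second
statement follows from~\eqref{eq:local}. If $V\subseteq U\in\cW$, then
$\one_V+\eps\one_{U\setminus V}\in W$ for all $\eps>0$, so $\one_V\in W$ and
$V\in\cW$. Finally, $v=\Phi_1(0)\in W$.
\end{proof}

The next lemma rules out persistent oscillation. Its first step is the
argument used by B\'enilan and Crandall~\cite{bc} for homogeneous evolution
equations.

\begin{lemma}
\label{lem:straight}
There is $A\in[1,\infty)$ such that $\Phi_t(x)\in W$ whenever $t\ge A\,D(x)$.
\end{lemma}

\begin{proof}
We first prove this with $|x'|$ in place of $D(x)$. We may take $x''=0$. Fix
$t>0$ and let $u:=v^{U(\Phi_t(x))}$, which by~\eqref{eq:local} is the right
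derivative of the path at time $t$. For $b>1$, scaling gives
\[
 |\Phi_{bt}(x)-b\,\Phi_t(x)|=b\,|\Phi_t(x/b)-\Phi_t(x)|\le C(b-1)|x'|.
\]
Dividing by $b-1$ and letting $b\downarrow1$, we get
$|tu-\Phi_t(x)|\le C|x'|$. Since also $|\Phi_t(x)-tv|\le C|x'|$, we have
$|u-v|\le2C|x'|/t$. But $u$ is one of finitely many vectors. Hence $u=v$, and
so $\Phi_t(x)\in W$, for all $t\ge c|x'|$.

For the full statement we use induction on $N$, the case $N=0$ being trivial.
Choose $w\in W$ with $|x-w|=D(x)$. If $|w'|\le C\,D(x)$, then
$|x'|\le(C+1)D(x)$ and the first part applies. Otherwise $w_i>C\,D(x)$ for
some $i\in[N]$. Since $|\Phi_t(x)-w-tv|\le C\,D(x)$, coordinate $i$ remains
positive along the paths from both $x$ and $w$, which are therefore also paths
of $\Phi^{\{i\}}$. By Lemma~\ref{lem:faces}, $v^{\{i\}}=v$, so
$w\in W^{\{i\}}$. The inductive hypothesis for $X^{\{i\}}$ now shows that the
path from $x$ has velocity $v$ after time $A^{\{i\}}D(x)$.
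\end{proof}

\section{Fluctuations about the fluid limit}
\label{sec:fluct}

Write $\Delta(x,t):=|m_t(x)-\Phi_t(x)|$. We will show that
\begin{equation}
\label{eq:mean}
 \Delta(x,t)\le c(1+\sqrt t),\text{ for all } x\in\oS\text{ and } t\in\RP.
\end{equation}
The proof is by induction, and uses the pathwise bound~\eqref{eq:pathwise} for
the saturated walks. So we first pass from means to paths, by chaining.

\begin{lemma}
\label{lem:chain}
If a walk satisfies \textup{(B)} and~\eqref{eq:mean}, then it
satisfies~\eqref{eq:pathwise}.
\end{lemma}

\begin{proof}
It is enough to take $n=2^J$. For $0\le j\le J$, let $Z_j$ be the maximum of
$|X(a+2^j)-\Phi_{2^j}(X(a))|$ over the multiples $a$ of $2^j$ in $[0,n)$. By
the Markov property, \eqref{eq:azuma} and~\eqref{eq:mean}, we have
$\IP_x[Z_j>s2^{j/2}]\le c\,2^{J-j}\re^{-s^2/c}$ for all $s\in\RP$. Hence,
outside an event of probability at most
\[
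 c\sum_{\ell\ge0}2^\ell\re^{-(r+\ell)^2/c}\le c\,\re^{-r^2/c},
\]
we have $Z_j\le(r+J-j)2^{j/2}$ for all $j$, and then
$\sum_jZ_j\le c(1+r)\sqrt n$. For $k\le n$, the binary expansion of $k$ cuts
$[0,k]$ into dyadic intervals of distinct lengths. Telescoping
$\Phi_{k-a}(X(a))$ over their endpoints $a$, and using~\eqref{eq:flow}, gives
$|X(k)-\Phi_k(x)|\le C\sum_jZ_j$.
\end{proof}

\begin{proposition}
\label{prop:mean}
Every walk satisfying \textup{(B)} satisfies~\eqref{eq:mean}.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being clear. By~\eqref{eq:lip}
and~\eqref{eq:semigroup},
\[
 \Delta(x,s+t)\le C\Delta(x,s)+c(1+\sqrt s)+\Delta(\Phi_s(x),t).
\]
Call a time step $s$ \emph{short} at $x$ if $s\le\max(1,|x'|/(3K))$. If
$s\le1$, then $\Delta(x,s)\le c$. If $s>1$ is short, then $x_i\ge K(s+2)$ for
some $i\in[N]$, so $\Delta(x,s)=\Delta^{\{i\}}(x,s)$ and the inductive
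hypothesis applies. Thus, for short steps,
\begin{equation}
\label{eq:step}
 \Delta(x,s+t)\le c(1+\sqrt s)+\Delta(\Phi_s(x),t).
\end{equation}
Note also that $\Delta(x,0)\le1$.

\emph{Reduction to $x\in W$.} Given $x$ and $t$, let $t_*$ be the minimum of
$t$ and the time at which the path from $x$ enters $W$. By
Lemma~\ref{lem:straight}, $|\Phi_s(x)'|\ge(t_*-s)/A$ for $s\le t_*$. So we can
reach time $t_*$ by short steps, each covering a fraction $1/(3KA)$ of the
remaining time, followed by a last step of length at most $1$. The lengths
decrease geometrically, so iterating~\eqref{eq:step} gives
$\Delta(x,t)\le c(1+\sqrt t)+\Delta(\Phi_{t_*}(x),t-t_*)$. It therefore
suffices to treat $x\in W$. There are three cases.

\emph{Case 1: $v'\ne0$.} For $x\in W$ we have $|\Phi_s(x)'|\ge s|v'|$, as
$x',v'\ge0$. After a first step of length $1$ we can take short steps whose
lengths increase geometrically, and~\eqref{eq:step} gives~\eqref{eq:mean}.

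\emph{Case 2: $v'=0$ and $W\ne O$.} Fix $n\in\N$ and put
$f(x):=\max_{k\le n}|m_k(x)-x-kv|$. By Lemma~\ref{lem:faces}, $x\in W$ implies
$\lfloor x\rfloor\in W$, so it is enough to show that $f\le c\sqrt n$ on
$W\cap\bS$. Suppose first that $x\in W\cap\bS$ has $x_i\ge\Lambda\sqrt n$ for
some $i\in[N]$, where $\Lambda$ is a large constant. Then
$\Phi_t^{\{i\}}(x)=x+tv$. By the inductive hypothesis and
Lemma~\ref{lem:chain},
\[
 Z:=\max_{k\le n}|X^{\{i\}}(k)-x-kv|\quad\text{satisfies}\quad
 \IE_xZ\le c\sqrt n.
\]
Couple $X$ and $X^{\{i\}}$ up to the first time $\sigma$ at which coordinate
$i$ is less than $K$. On $\{\sigma<n\}$ we have $Z\ge(\Lambda-K)\sqrt n$, so we
can fix $\Lambda$ such that $\IP_x[\sigma<n]\le1/2$. For $k\le n$, put
$j:=\sigma\wedge k$. Then $m_k(x)=\IE_xm_{k-j}(X(j))$. Since $v\in O$, it
follows from~\eqref{eq:lip} and~\eqref{eq:shift} that
\[
 |m_{k-j}(X(j))-x-kv|\le CZ+c+|m_{k-j}(x)-x-(k-j)v|.
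\]
The last term is at most $f(x)$, and vanishes unless $\sigma<n$. Therefore
$f(x)\le c\sqrt n+f(x)/2$, which is the required bound.

Now suppose that $|x'|<\Lambda\sqrt n$. Since $W\neq O$, some $\{i\}$ belongs
to $\cW$. The point $y:=(\lceil\Lambda\sqrt n\rceil e_i,x'')$ is then covered
by the preceding argument, and $f(x)\le f(y)+(C+1)|x-y|\le c\sqrt n$.

\emph{Case 3: $W=O$.} Here $v'=0$. By~\eqref{eq:shift} and~\eqref{eq:rate}, it
suffices to show that $R:=\max_{k\le n}|m_k(0)'|$ is at most $c\sqrt n$. By
Lemma~\ref{lem:straight} and the locally uniform convergence in
Proposition~\ref{prop:flow}, if $R$ exceeds a certain constant then
\[
 |m_t(0)'|\le R/2\text{ for } t\le AR,\qquad
 |m_{AR}(y)'|\le R/2\text{ for } |y'|\le R.
\]
The first bound shows that the maximum is attained at some $k>AR$. The second,
with $y=m_{k-AR}(0)$, and~\eqref{eq:semigroup} then give
$R\le R/2+c\sqrt n$.
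\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
Part (ii) is Proposition~\ref{prop:mean} with Lemma~\ref{lem:chain}. Since
$|\Phi_n(x)-nv|\le C|x|$, the Borel--Cantelli lemma then gives $X(n)/n\to v$,
a.s. The same applies to each $X^U$, which proves~(i). Part (iii) follows
from~\eqref{eq:local} and Lemma~\ref{lem:straight}.
\end{proof}

The distance from the walk to the set $W$ is much smaller than $\sqrt n$.

\begin{proposition}
\label{prop:collapse}
For all $x\in\bS$, $n\in\ZP$ and $r\ge2C\,D(x)$,
\[
 \IP_x[D(X(n))>r]\le c\,\re^{-r/c}.
\]
\end{proposition}

\begin{proof}
Write $q_n(r)$ for this probability. We may assume that $r\ge1$. Let
$\ell:=\lceil2Ar\rceil$. Since $W$ is invariant,
$D(\Phi_n(x))\le C\,D(x)\le r/2$. So~\eqref{eq:pathwise} gives
$q_n(r)\le c\,\re^{-r/c}$ if $n\le\ell$. Suppose that $n>\ell$. If
$D(X(n-\ell))\le2r$, then $\Phi_\ell(X(n-\ell))\in W$, by
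Lemma~\ref{lem:straight}. Hence, by the Markov property
and~\eqref{eq:pathwise},
\[
 q_n(r)\le c\,\re^{-r/c}+q_{n-\ell}(2r).
\]
Iterating until the first case applies, we obtain
$q_n(r)\le c\sum_{j\ge0}\re^{-2^jr/c}$, which gives the result.
\end{proof}

\section{Stability and partial stability}
\label{sec:stability}

By Lemma~\ref{lem:faces}, $\{k\}\in\cW$ if and only if $\gamma_k\ge0$.
Consequently,
\begin{equation}
\label{eq:union}
 \bigcup_{U\in\cW}U=U^\star .
\end{equation}
The same lemma shows that the outgoing faces are exactly the ergodic members
of~$\cW$.

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
If $\gamma_k\ge0$, then $v^{\{k\}}=v$, so $v_k=\gamma_k$. If $\gamma_k<0$,
then~\eqref{eq:union} shows that $w_k=0$ for all $w\in W$. In this case
$v_k=0$ and $\eta_k(n)\le D(X(n))$, so (ii) follows from
Proposition~\ref{prop:collapse}.

In particular, if $\cW=\{\emptyset\}$ then $\eta$ is tight and, being
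irreducible, ergodic. We apply this to saturated walks. For $U\in\cW$ we have
\begin{equation}
\label{eq:link}
 \cW^U=\{V\subseteq[N]\setminus U:U\cup V\in\cW\}.
\end{equation}
Hence every maximal member of $\cW$ is ergodic, and so outgoing. This completes
the proof of~(i). It also shows that conditions (b) and (c) are each equivalent
to $\cW=\{\emptyset\}$, which gives~(iii).

For (iv), extend the kernel of $\eta$ to $\oZ^N$ by the same
formula~\eqref{eq:walk}, with infinite coordinates remaining infinite. The
extension is Feller, since $y\mapsto y\wedge K$ is locally constant. By (I), the
holding probabilities are bounded below, so $\eta(n)$ has the law of another
chain after a $\mathrm{Bin}(n,\alpha)$ number of steps, for some
$\alpha\in(0,1)$. The total variation distance between the laws of $\eta(n)$
and $\eta(n+1)$ therefore tends to $0$, and every limit point $\nu$ is
stationary. The set on which exactly the coordinates in $U$ are infinite is
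invariant, and on it the chain is $\eta^U$. So $\nu$ is a mixture of the
$\pi^U$ over ergodic faces. If $U\notin\cW$, then no member of $\cW$ contains
$U$, and so $D(x)\ge\min_{i\in U}x_i$. The set $\{y:\min_{i\in U}y_i>r\}$ is
open in $\oZ^N$, so Proposition~\ref{prop:collapse} bounds its $\nu$-measure by
$c\,\re^{-r/c}$ for all large $r$. Thus $U$ has weight $0$ in the mixture.
\end{proof}

Curvature enters only through the next lemma. That non-negative curvature
transmits an inward drift along geodesics was observed by
Ollivier~\cite{ollivier}, who assumed an attracting point; see~\cite{munch} for
related results on reversible chains. We use optimal stopping to dispense with
these assumptions. Write $P$ for the transition operator of $X$.

\begin{lemma}
\label{lem:dichotomy}
Let $N\in\N$ and suppose that \textup{(C)} and \textup{(I)} hold. Then at least
one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
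\item There are $\eps>0$, $R<\infty$ and a Lipschitz function $h$ on $\bS$, with
$0\le h(x)\le c|x'|$, such that $Ph(x)=h(x)-\eps$ whenever $|x'|>R$.
\item For all $n\in\N$, $\IP_0[\tau>n]\ge c^{-1}n^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(x):=\min_{o\in O\cap\bS}\|x-o\|$, which depends only on $x'$ and is
comparable to $|x'|$. Given $\eps>0$, set $h_0:=g$ and
$h_{j+1}:=\min(g,Ph_j+\eps)$. These functions are non-negative, depend only on
$x'$, and are non-increasing in $j$. By (C), they are $1$-Lipschitz for
$\|\cdot\|$. Their limit $h^\eps$ is non-decreasing in $\eps$, and satisfies
\begin{equation}
\label{eq:obstacle}
 h^\eps=\min(g,Ph^\eps+\eps).
\end{equation}
If $g$ is bounded on $\{h^\eps=g\}$ for some $\eps$, then (i) holds.

Suppose not. Let $\rho:=\max_{|z|\le1}\|z\|$. For each $\eps$ there are
$x\in\bS$ and $o\in O\cap\bS$ with $h^\eps(x)=g(x)=\|x-o\|\ge\rho+1$. Take the
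point of the segment from $o$ to $x$ at distance $\rho+1$ from $o$, and round
its coordinates down to get $y\in\bS$. Then $g(y)\le2\rho+1$, and
\[
 h^\eps(y)\ge h^\eps(x)-\|x-y\|\ge1.
\]
There are only finitely many possibilities for $y'$. Hence
$h:=\lim_{\eps\downarrow0}h^\eps$ has $h(y)\ge1$ for some $y$. Moreover, $h$ is
Lipschitz and vanishes on $O\cap\bS$, and $Ph\ge h$ by~\eqref{eq:obstacle}.

Start the walk from $y$, and let
$H_n:=h(X(n))-\sum_{k<n}(Ph-h)(X(k))$. This is a martingale with increments
bounded by some $b>0$, with $H_0\ge1$ and $H_n\le h(X(n))$. So $\tau>n$ if
$H_0,\ldots,H_n$ are all positive. Put $B:=2b\sqrt n$ and
$\sigma:=n\wedge\inf\{k:H_k\notin(0,B)\}$. By optional stopping,
\[
 1\le\IE_yH_\sigma\le(B+b+H_0)\,\IP_y[H_\sigma>0].
\]
On $\{H_\sigma>0\}$, either $\sigma=n$ or $H_\sigma\ge B$. In the latter case,
Kolmogorov's inequality shows that $H$ remains positive for $n$ further steps
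with conditional probability at least $1-nb^2/B^2=3/4$. Thus
$\IP_y[\tau>n]\ge c^{-1}n^{-1/2}$. By irreducibility, $\eta$ has positive
probability of going from $0$ to $y'$ without returning to $0$, so (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that alternative (i) of Lemma~\ref{lem:dichotomy} holds, and let
$\sigma:=\inf\{n:|\eta(n)|\le R\}$. Then
$h(X(n\wedge\sigma))+\eps(n\wedge\sigma)$ is a martingale with bounded
increments. Hence
\begin{equation}
\label{eq:linear}
 \IE_x\sigma\le c|x'|.
\end{equation}
Also, by the Azuma--Hoeffding inequality, $\sigma$ has an exponential tail,
uniformly for $x'$ in any finite set. From each state with $|x'|\le R$, the
chain $\eta$ reaches $0$ in a bounded number of steps with probability bounded
below. Making repeated attempts gives~(d).

We claim that (b) also holds. Suppose that $\gamma_k\ge0$, and start from
$x=\ell\one_{\{k\}}$ with $\ell\in\N$ large. Then $x\in W$, so
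$\Phi_t(x)_k\ge\ell$ for all $t$. By~\eqref{eq:pathwise}, there is $\delta>0$,
not depending on $\ell$, such that $\eta_k(n)\ge\ell/2$ for all
$n\le\delta\ell^2$ with probability at least $1/2$. For $\ell>2R$ this gives
$\IE_x\sigma\ge\delta\ell^2/2$, which contradicts~\eqref{eq:linear} as
$\ell\to\infty$. So, in view of Theorem~\ref{thm:partial}(iii), all of (a)--(d)
hold.

If instead alternative (ii) holds, then $\IE_0\tau=\infty$, so (a) and (d) fail.
By Theorem~\ref{thm:partial}(iii), so do (b) and (c).
\end{proof}

By~\eqref{eq:link} and Theorem~\ref{thm:main} applied to $X^U$, under (C) and
(I) the outgoing faces are exactly the maximal members of $\cW$. This leads to
the following criterion.

\begin{lemma}
\label{lem:unique}
Suppose that \textup{(C)} and \textup{(I)} hold. If $U^\star\in\cW$, then
$U^\star$ is the only outgoing face, and the law of $\eta(n)$ converges to
$\pi^{U^\star}$. A sufficient condition for $U^\star\in\cW$ is that
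\begin{equation}
\label{eq:monotone}
 v^U_k\le v^V_k\text{ whenever } k\in U\subseteq V\subseteq[N].
\end{equation}
\end{lemma}

\begin{proof}
If $U^\star\in\cW$, then it is the only maximal member, by~\eqref{eq:union}.
Convergence follows from Theorem~\ref{thm:partial}(iv) and compactness.
Under~\eqref{eq:monotone}, $v_k^{U^\star}\ge\gamma_k\ge0$ for all
$k\in U^\star$, so $U^\star\in\cW$ by Lemma~\ref{lem:faces}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Suppose that $\eta$ is monotone and $k\in U\subseteq V$. Comparing the chains
started from $R\one_U$ and $R\one_V$, for an integer $R\ge K(n+2)$, gives
$m_n^U(0)_k\le m_n^V(0)_k$, and hence~\eqref{eq:monotone}. If no $\gamma_k$ is
zero, then $U^\star=U(v)\in\cW$. In both cases Lemma~\ref{lem:unique} applies.

In the second case, the coordinates in $U^\star$ tend to infinity, a.s. So, for
large $n_0$, with probability close to $1$ the walk agrees from time $n_0$
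onwards with a copy of $X^{U^\star}$ started from $X(n_0)$. That walk has
bounded steps and regenerates at the visits of $\eta^{U^\star}$ to $0$. The
cycle lengths have an exponential moment, by Theorem~\ref{thm:main} (they equal
$1$ if $U^\star=[N]$). The central limit theorem for cumulative processes gives
a Gaussian limit which does not depend on the initial state, and the result
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
It suffices to treat $v$. For a face $U$ and $n\in\N$, set
\[
 w(U,n):=\frac{m^U_n(0)}n,\qquad
 \delta(U,n):=\frac{\IE_0|\eta^U(n)|}{n}+\max_{i\in U}w_i(U,n)^-,
\]
where an empty maximum is $0$. These are rational, and can be computed exactly.
We claim that
\begin{equation}
\label{eq:certificate}
 |v-w(U,n)|\le(C+1)(C+2)\,\delta(U,n).
\end{equation}
Indeed, \eqref{eq:rate} for $X^U$ shows that both $|v^U-w(U,n)|$ and
$\beta:=\max_{i\in U}(v^U_i)^-$ are at most $(C+1)\delta(U,n)$. If $\beta=0$,
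then $v^U=v$. Otherwise, \eqref{eq:local} gives $\Phi_t(\one_U)=\one_U+tv^U$ at
$t=1/\beta$. This point is within $C$ of $tv$, so $|v^U-v|\le(C+1)\beta$. This
proves~\eqref{eq:certificate}.

For $U=U(v)$ we have $w(U,n)\to v^U=v$, whose coordinates are positive on $U$
and zero on $[N]\setminus U$. Hence $\delta(U(v),n)\to0$. A search through the
pairs $(U,n)$ therefore finds one for which the bound~\eqref{eq:certificate} is
as small as required. In this way we can find the sign of $\max_k\gamma_k$
whenever it is non-zero. By Theorem~\ref{thm:partial}, $\eta$ is ergodic if the
sign is negative and transient if it is positive. Finally, $w(U,n)$ and
$\delta(U,n)$ are continuous in $p$, so~\eqref{eq:certificate} also gives the
continuity of~$v$.
\end{proof}

\section{Attractive systems and mergers}
\label{sec:clouds}

\begin{proof}[Proof of Theorem~\ref{thm:clouds}]
Describe a configuration by its $N$ gaps and the position $y_1$, and uniformize
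at twice the total rate of the moves. By (P1) this gives a walk with $M=1$, for
some $K$. If $d:=\max_i|y_i-\tilde y_i|$, then $y_i\le\tilde y_i+d$ for all $i$.
Moves commute with translations, so (P2) gives $(Ty)_i\le(T\tilde y)_i+d$, and
the same holds with $y$ and $\tilde y$ exchanged. Thus (C) holds for the maximum
norm on positions. The same applies to every isolated system. Velocities in
discrete and continuous time differ only by a positive factor.

A face $U$ is a set of gaps, and cuts $[N+1]$ into intervals. By (P1), the
saturated walk $X^U$ describes, in continuous time, independent isolated systems
on these intervals. So (I) follows from (P3), and $U$ is ergodic if and only if
all its intervals are stable. For $k\in U$, the number $v_k^U$ is proportional
to the speed of particle $k+1$ minus that of particle $k$, each in its own
isolated system. Hence the outgoing faces are exactly the partitions into stable
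intervals with non-decreasing speeds.

We verify~\eqref{eq:monotone}. Let $a<b\le k$. Run two copies of the isolated
system $\{a,\ldots,k\}$ with the same moves. Start the second from the same
configuration as the first, except that particles $a,\ldots,b-1$ are shifted far
to the left. By (P2), the second copy remains to the left of the first. For any
fixed number of moves, if the shift is large enough, particles $b,\ldots,k$ of
the second copy evolve as the isolated system $\{b,\ldots,k\}$. So deleting
particles from the left end of an interval cannot increase the speed of its
rightmost particle. Similarly, deleting particles from the right end cannot
decrease the speed of its leftmost particle. Applying these facts to the two
intervals adjacent to gap $k$ gives~\eqref{eq:monotone}.

Lemma~\ref{lem:unique} now gives the existence and uniqueness of $\Theta$, whose
cuts are the gaps in $U^\star$. With Theorems~\ref{thm:partial}(ii)
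and~\ref{thm:fluid}, it also gives (i) and (ii) in discrete time. They pass to
continuous time because the independent Poisson clock obeys a strong law with
fluctuations of order~$\sqrt t$.

For (iii), let $I_1,I_2$ be adjacent stable intervals with $\hv(I_1)>\hv(I_2)$.
Consider the isolated system $I_1\cup I_2$, and let $\ell$ be the gap between
the two intervals. Then $\gamma_\ell$ has the sign of $\hv(I_2)-\hv(I_1)$, so it
is negative. For any other gap $k$, \eqref{eq:monotone} gives
$\gamma_k\le v_k^{\{k,\ell\}}$. The right-hand side is a positive multiple of
the number $\gamma_k$ for the isolated system $I_1$ or $I_2$ containing $k$.
This is negative, by the implication (a)$\,\Rightarrow\,$(b) of
Theorem~\ref{thm:main}. By the converse implication, $I_1\cup I_2$ is stable.
Thus the procedure forms only stable intervals. After at most $N$ mergers it
stops at a partition with non-decreasing speeds, which by uniqueness
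is~$\Theta$.
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

Theorems~\ref{thm:fluid} and~\ref{thm:partial} locate the source of the known
pathologies. Suppose that a walk satisfying (I) has a random limiting velocity,
or escapes by spiralling without any outgoing face. Then a unit change in its
initial state must be able to alter its mean position by an arbitrarily large
amount.

Several questions remain. First, when $\max_k\gamma_k=0$, Theorem~\ref{thm:main}
excludes ergodicity but does not separate null recurrence from transience, as
is done in~\cite{popov} for Jackson networks. The theory for the
quadrant~\cite{aim,fmm} indicates that covariances and reflection directions
will matter in general. A natural first step would be to identify the limit of
$n^{-1/2}(X(\lfloor nt\rfloor)-ntv)$, which by Proposition~\ref{prop:collapse}
must in this case live on~$W$.

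Second, when there are several outgoing faces, we do not know whether the
weights in Theorem~\ref{thm:partial}(iv) always converge, or whether, under (C),
$\gamma_k\ge0$ always prevents $\eta_k$ from being tight.

Finally, Theorem~\ref{thm:compute} comes with no useful bound on the running
time. It would be interesting to know whether, for the particle systems of
Theorem~\ref{thm:clouds}, the speeds can be approximated in time polynomial in
the number of particles.

\end{document}
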